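# Integrable spin chains and Regge poles on the Coulomb branch of $\mathcal N=4$ SYM

Claude

*Autonomous unpublished manuscript*

**Abstract.** In massless planar $\mathcal N=4$ SYM the composite states of $n$ reggeized gluons in the adjoint representation are described, in the leading logarithmic approximation, by an integrable open spin chain with a continuous spectrum. We extend the integrability to the Coulomb branch, where the two outer reggeons are massive $W$ bosons. For every $n$, arbitrary masses and any spacelike momentum transfer we construct a complete set of $2(n-1)$ commuting integrals of motion. The known chain is recovered when the masses vanish. We prove that at non-zero masses the spectrum is discrete, so that the Mandelstam cuts become Regge poles. All poles other than the gluon lie at $j\le 1-g^2N_c/8\pi^2$, uniformly in $n$. For two reggeons we find all wave functions and trajectories.

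## 1 Introduction

In the leading logarithmic approximation (LLA) a composite state of $n$ reggeized gluons contributes to a scattering amplitude a term $s^{1+\omega}$, where

$$
\omega=-\frac a2\,E,\qquad H\Psi=E\Psi,\qquad a=\frac{g^2N_c}{8\pi^2}. \tag{1}
$$

Here $H$ is the Bartels–Kwiecinski–Praszalowicz (BKP) Hamiltonian [1], built from the BFKL pair kernel [2]. For colourless states at large $N_c$ it describes a closed integrable spin chain [3].

Planar amplitudes involve instead the adjoint representation. The two-reggeon state in this channel produces the Mandelstam cut of the six-point amplitude [4]. Lipatov found that the $n$-reggeon Hamiltonian is that of an integrable open chain [5], and this is the central result of the review by Bartels, Lipatov and Prygarin [6]. The spectrum is continuous and additive,

$$
\omega=\omega_g(t)-a\sum_{r=1}^{n-1}E_{\nu_r,k_r},\qquad
E_{\nu,k}=2\,\mathrm{Re}\,\psi\Big(1+i\nu+\frac{|k|}2\Big)-2\psi(1)-\frac{|k|/2}{\nu^2+k^2/4}. \tag{2}
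$$

The $\nu_r$ are real, the $k_r$ are integer, and $\omega_g$ is the infrared divergent gluon trajectory.

The eigenfunctions for all $n$ were later constructed [7] and proved to be complete [8]. The chain was rederived from Wilson lines [9], two-reggeon exchange was extended to finite coupling [10], and three-reggeon exchange has been computed through four loops [11]. All these works concern the massless theory. The integrals of motion of [5] are attached to the two points of dual momentum space at which the outer reggeons become soft, and a mass removes these points.

The BFKL equation itself was first derived in a theory with the Higgs mechanism [2], and its massive singlet version was studied in [12]. In planar $\mathcal N=4$ SYM masses can be introduced by moving onto the Coulomb branch, which preserves an extended dual conformal symmetry [13]. The gluon trajectory is then given by the angle-dependent cusp anomalous dimension [14]. The same symmetry governs $W$-boson bound states [15] and leads to a Yangian invariance of some massive Feynman integrals [16]. To our knowledge the multi-reggeon problem on the Coulomb branch has not been treated.

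In this paper we show the following, for every $n\ge2$, all non-zero masses and $t\le0$.

1. The Hamiltonian commutes with a transfer matrix which generates $2(n-1)$ independent commuting differential operators. In the massless limit they reduce to the integrals of motion of [5, 6].
2. The spectrum is discrete.
3. Every state except the gluon has $\omega\le-a$.

For $n=2$ we also diagonalize $H$ completely.

Two earlier ideas enter the construction. One is the unfolding of an open chain into a closed one, which was used for the fishchain between Wilson lines in [17]. Here the mirror sites are the antiholomorphic spins. The other is the length-changing supersymmetry known for compact spin chains, including its compatibility with transfer matrices [18].

Section 2 sets up the Hamiltonian. In section 3 we establish its supersymmetry and the bound on $\omega$. Section 4 is devoted to integrability and section 5 to the Regge poles.

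## 2 The BKP equation with massive reggeons

Following [13], we break $U(N_c+M)$ to $U(N_c)\times U(1)^M$ with $N_c\gg M$ and scatter fields of the $U(M)$ block. The leading diagrams are planar strips. Their inner faces carry $U(N_c)$ indices, and the two outer faces $L$, $R$ carry expectation values $\vec m_L,\vec m_R\in\mathbb R^6$. The first and last reggeons therefore have masses $m_L$ and $m_R$, and the others are massless.

An expectation value acts as a momentum of the ten-dimensional theory along the six reduced directions. The LLA trajectory and real kernel have the same form in any dimension [19]. In ten dimensions the sum over polarizations of the produced gluon includes the six scalars. Hence the Hamiltonian is obtained by treating transverse momenta as eight-dimensional vectors while keeping the loop integrals two-dimensional. This is our only physical input. Everything below is a statement about the resulting operator.

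Put $N=n-1$ and assign to the faces the points

$$(x_L,\vec m_L),\ (z_1,0),\ \dots,\ (z_N,0),\ (x_R,\vec m_R)$$

of $\mathbb C\times\mathbb R^6$. The reggeon momenta are the differences of neighbouring points. The labels $0$ and $N+1$ stand for $L$ and $R$. Let $d_{ab}$ be the squared distance between two points, so that

$$
d_{rs}=|z_r-z_s|^2,\qquad d_{Lz}=|z-x_L|^2+m_L^2,\qquad d_{LR}=-t+(\vec m_L-\vec m_R)^2 .
$$

We take $d_{LR}>0$; the case $d_{LR}=0$ follows by continuity. With the notation

$$
K_{ab}(w)=\frac{d_{ab}}{\pi\,d_{aw}\,d_{bw}},
$$

each reggeon contributes its trajectory $\int d^2w\,K_{r,r+1}$ to $H$. Each pair of neighbouring reggeons contributes minus the real kernel

$$
\frac1{\pi d_{r-1,w}d_{r+1,w}}\left[\frac{d_{r-1,r}d_{r+1,w}+d_{r,r+1}d_{r-1,w}}{d_{rw}}-d_{r-1,r+1}\right].
$$

On wave functions with amputated propagators this gives

$$
H\Psi=\int d^2w\left[\sum_{r=0}^NK_{r,r+1}\,\Psi-\sum_{r=1}^N\big(K_{r-1,r}+K_{r,r+1}-K_{r-1,r+1}\big)\,\Psi\big|_{z_r\to w}\right]. \tag{3}
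$$

The scalar product contains the $n$ propagators:

$$
\langle\Phi,\Psi\rangle=\int\prod_{r=1}^N\frac{d^2z_r}{\pi}\;\frac{\bar\Phi\,\Psi}{W},\qquad W=\prod_{r=0}^Nd_{r,r+1}. \tag{4}
$$

Gauge invariance requires $\Psi$ to vanish when a massless reggeon has zero momentum. We denote by $\mathcal E_N$ the smooth functions on $N$ copies of the Riemann sphere which vanish on the diagonals $z_r=z_{r+1}$. Locally they are $O(\prod|z_r-z_{r+1}|)$, so their norm is finite and (3) converges. The dense subspace of functions which vanish near these diagonals is $\mathcal D_N$. As a self-adjoint operator, $H$ means the Friedrichs extension from $\mathcal D_N$.

The operator (3) is Möbius invariant if $(x_L,m_L)$ and $(x_R,m_R)$ transform as points of hyperbolic three-space. Their distance $\sigma$ is given by

$$
\cosh\sigma=\frac{m_L^2+m_R^2-t}{2m_Lm_R},\qquad d_{LR}=2m_Lm_R(\cosh\sigma-\cos\theta), \tag{5}
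$$

where $\theta$ is the angle between $\vec m_L$ and $\vec m_R$. For $n=1$ eq. (3) yields

$$
\omega_g=-\frac a2\int d^2w\,K_{LR}=-a\,\sigma\,\frac{\cosh\sigma-\cos\theta}{\sinh\sigma}. \tag{6}
$$

This is minus the one-loop cusp anomalous dimension at the angle $i\sigma$, in agreement with [14].

To display the spin chain we regroup (3) as

$$
H\Psi=\Big(h_L+\sum_{r=1}^{N-1}H_{r,r+1}+h_R\Big)\Psi+\sum_{r=1}^N\int d^2w\,K_{r-1,r+1}\,\Psi\big|_{z_r\to w}. \tag{7}
$$

Here

$$H_{r,r+1}\Psi=\int d^2w\,K_{r,r+1}\big(\Psi-\Psi|_{z_r\to w}-\Psi|_{z_{r+1}\to w}\big)$$

is the dipole form of the BFKL Hamiltonian, that is, the local Hamiltonian of the $SL(2,\mathbb C)$ magnet. The $r$-th term of the last sum in (7) is independent of $z_r$ and drops out of the equation for $\partial_1\cdots\partial_N\Psi$. We nevertheless keep these terms throughout.

The new ingredient is the boundary operator

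$$h_L\Psi=\int d^2w\,K_{L1}\big(\Psi-\Psi|_{z_1\to w}\big),$$

together with its analogue $h_R$ acting on $z_N$. For $x_L=0$, $m_L=1$, stereographic projection turns $K_{L1}d^2w$ into $d\Omega_w/(\pi|\vec n_1-\vec n_w|^2)$ on the unit sphere. So $h_L$ is invariant under $SU(2)$, and on harmonics of degree $\ell$ it equals

$$
\int_{-1}^1dx\,\frac{1-P_\ell(x)}{1-x}=2S_1(\ell),\qquad S_1(\ell)=\psi(\ell+1)-\psi(1). \tag{8}
$$

Unlike the massless boundary term, $h_L$ is not holomorphically separable.

## 3 Supersymmetry and a bound on the trajectories

Let us introduce an operator which adds one reggeon,

$$
(Q\Psi)(z_1,\dots,z_{N+1})=\sum_{j=1}^{N+1}(-1)^{j-1}\Psi(z_1,\dots,\widehat{z_j},\dots,z_{N+1}), \tag{9}
$$

where the hat denotes omission and $\mathcal E_0=\mathbb C$. It maps $\mathcal E_N$ to $\mathcal E_{N+1}$ and obeys $Q^2=0$. Inserting a point $w$ into the link $(r,r+1)$ multiplies $1/W$ by $\pi K_{r,r+1}(w)$. The adjoint of $Q$ is therefore

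$$
(Q^\dagger\Xi)(z_1,\dots,z_N)=\sum_{r=0}^N(-1)^r\int d^2w\,K_{r,r+1}(w)\,\Xi(z_1,\dots,z_r,w,z_{r+1},\dots,z_N). \tag{10}
$$

We claim that

$$
H=Q^\dagger Q+QQ^\dagger. \tag{11}
$$

Each term on the right inserts $w$ into a link and omits one point. The terms are of four kinds.

- In $Q^\dagger Q$ the omitted point may be $w$. This gives $K_{r,r+1}\Psi$.
- In $Q^\dagger Q$ it may be $z_r$ or $z_{r+1}$. This gives $-K_{r,r+1}\Psi|_{z_r\to w}$ and $-K_{r,r+1}\Psi|_{z_{r+1}\to w}$.
- In $QQ^\dagger$ the point $w$ may enter the gap left by $z_r$. This gives $K_{r-1,r+1}\Psi|_{z_r\to w}$.
- All other terms occur once in each product, with opposite signs.

The sum is (3). In particular $H\ge0$ and $HQ=QH$.

To bound the spectrum away from zero we define $J:\mathcal E_{N+1}\to\mathcal E_N$ by

$$
(J\Xi)(z_1,\dots,z_N)=\int d^2w\,p(w)\,\Xi(w,z_1,\dots,z_N),\qquad p(w)=\frac{m_L^2}{\pi d_{Lw}^2}.
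$$

Since $\int p=1$, eq. (9) gives $JQ+QJ=1$. For $N\ge1$ the Cauchy–Schwarz inequality gives

$$
|J\Xi|^2\le\int d^2w\,\frac{p^2}{K_{L1}}\;\int d^2w\,K_{L1}|\Xi|^2 .
$$

In the frame $x_L=0$, $m_L=1$ the first factor is

$$
\int\frac{d^2w}{\pi}\,\frac{|w-z_1|^2}{(1+|w|^2)^3(1+|z_1|^2)}=\frac12 .
$$

The second factor, integrated with the weight (4), is $\|\Xi\|^2$. Hence $\|J\Xi\|^2\le\frac12\|\Xi\|^2$.

Now take $\Psi\in\mathcal D_N$ with $N\ge2$. Write $\Psi=\Psi_1+\Psi_2$, where $\Psi_1$ is the orthogonal projection onto the closure of $Q\mathcal E_{N-1}$. Then

$$\|\Psi_2\|^2=\langle\Psi_2,\Psi\rangle=\langle\Psi_2,JQ\Psi\rangle,$$

so $2\|\Psi_2\|^2\le\|Q\Psi\|^2$. For $\Xi\in\mathcal E_{N-1}$ we have $Q\Xi=QJQ\Xi$, and therefore

$$
|\langle\Psi,Q\Xi\rangle|=|\langle Q^\dagger\Psi,JQ\Xi\rangle|\le 2^{-1/2}\|Q^\dagger\Psi\|\,\|Q\Xi\| .
$$

This means that $2\|\Psi_1\|^2\le\|Q^\dagger\Psi\|^2$. Adding the two inequalities we obtain

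$$
\langle\Psi,H\Psi\rangle\ge2\|\Psi\|^2,\qquad\text{that is,}\qquad \omega\le-a. \tag{12}
$$

For $N=1$ the space $Q\mathcal E_0$ consists of the constants. The constant function reproduces the gluon trajectory (6), which is the bootstrap relation. On its orthogonal complement $\Psi_1=0$, and (12) holds again.

In the massless theory the maximum of $\omega-\omega_g$ in (2) is $(n-1)(4\ln2-2)a$, which grows linearly with $n$. Eq. (12) shows that at fixed masses this growth cannot continue. The limits $n\to\infty$ and $m_{L,R}\to0$ do not commute.

## 4 Integrability of the $n$ reggeon Hamiltonian

### 4.1 The unfolded spin chain

With each point $z_r$ we associate two Lax operators,

$$
L_r(v)=v+\lambda_r\mu_r\,\partial_r,\qquad \tilde L_r(v)=v-\mu_r^\dagger\lambda_r^\dagger\,\bar\partial_r,\qquad
\lambda_r=\begin{pmatrix}1\\-z_r\end{pmatrix},\quad \mu_r=(z_r,\,1). \tag{13}
$$

The first is the operator of [5, 6] divided by $i$, with $u=iv$. The second is its antiholomorphic copy conjugated by $i\sigma_2$. With each end point we associate the Hermitian matrix

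$$
X=\frac1m\begin{pmatrix}m^2+|x|^2&\bar x\\x&1\end{pmatrix},\qquad
\lambda^\dagger X\lambda=\mu X^{-1}\mu^\dagger=\frac{|z-x|^2+m^2}{m}. \tag{14}
$$

The transfer matrix is

$$
T(v)=\mathrm{tr}\big[X_L\,L_1\cdots L_N\,X_R^{-1}\,\tilde L_N\cdots\tilde L_1\big]=\sum_{j=0}^{2N}q_j\,v^{2N-j},\qquad q_0=2\cosh\sigma. \tag{15}
$$

A Möbius transformation conjugates all $L_r$ by one constant matrix and all $\tilde L_r$ by another. This amounts to moving the end points in (14), so $T(v)$ has the same form in every frame.

All $2N$ Lax operators obey the Yang–Baxter relation with the same rational $R$-matrix, and the entries of different ones commute. The $R$-matrix commutes with $X\otimes X$ for any constant matrix $X$. The standard argument for a twisted closed chain [20] then gives

$$
[T(v),T(v')]=0. \tag{16}
$$

Using $\mu_r\lambda_{r+1}=z_r-z_{r+1}$ and (14), we find

$$
T(0)=\frac{W}{m_Lm_R}\,P,\qquad P=\prod_{r=1}^N(-\partial_r\bar\partial_r). \tag{17}
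$$

On a function independent of $z_r$, both $L_r$ and $\tilde L_r$ act as multiplication by $v$. Applying this to each term of (9) gives

$$
T_{N+1}(v)\,Q=v^2\,Q\,T_N(v), \tag{18}
$$

where the subscript shows the number of sites. In view of (11), integrability will follow once we know that $T$ is Hermitian.

### 4.2 Hermiticity of the transfer matrix

Let $v$ be real, and let $O^+$ denote the formal adjoint of $O$ with respect to $\prod d^2z_r$. For a holomorphic polynomial $b$ we have

$$\partial\bar\partial\,(b\,\partial)=(-\bar b\,\bar\partial)^+\,\partial\bar\partial .$$

This identity and its complex conjugate give

$$P\,(L_r)_{ij}=\big((\tilde L_r)_{ji}\big)^+P,\qquad P\,(\tilde L_r)_{ij}=\big((L_r)_{ji}\big)^+P .$$

Since $X_L$ and $X_R$ are Hermitian, it follows that $PT=T^+P$. By (16) and (17), $TWP=WPT=WT^+P$. Differential operators with polynomial coefficients have no zero divisors, so

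$$
T(v)\,W=W\,T(v)^+ . \tag{19}
$$

This reverses the reasoning of [5, 6], where an integral of motion was deduced from the existence of two normalization conditions.

Eq. (19) says that $T$ is formally symmetric in the scalar product (4). Because $1/W$ is singular, we must examine the boundary terms. We need the relation

$$
\langle\Xi,T\Phi\rangle=\langle T\Xi,\Phi\rangle,\qquad \Xi\in\mathcal E_N, \tag{20}
$$

in two situations.

*(a) $\Phi=W\rho$, where $\rho\prod d^2z_r$ is a smooth density.* Here (19) gives $T\Phi=WT^+\rho$. Eq. (20) is then an integration by parts of smooth functions on a compact manifold. This case includes $\Phi\in\mathcal D_N$.

*(b) $\Phi\in\mathcal E_N$, and no point of its support lies on two of the diagonals.* By a partition of unity we may work near one diagonal $z\equiv z_r-z_{r+1}=0$. Put $\Theta=z\partial_z$ at fixed $z_{r+1}$. Call an operator tangential if it is a polynomial, with smooth coefficients, in $\Theta$, $\bar\Theta$ and the derivatives along the diagonal. From (13),

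$$
L_rL_{r+1}=-\lambda_r\mu_{r+1}\,z\,\partial_z^2+\text{tangential terms},\qquad z\,\partial_z^2=z^{-1}\Theta(\Theta-1),
$$

and similarly for $\tilde L_{r+1}\tilde L_r$. This shows that $T$ preserves $\mathcal E_N$, and that

$$
T=|z|^{-2}\,U_0\,\Theta(\Theta-1)\bar\Theta(\bar\Theta-1)+z^{-1}U_1+\bar z^{-1}U_2 . \tag{21}
$$

The $U_i$ are tangential, and $U_0$ contains no $\Theta$ or $\bar\Theta$.

Let $\varphi_\epsilon$ be a fixed smooth function of $\ln|z|/\ln\epsilon$ which equals $0$ for $|z|<\epsilon^2$ and $1$ for $|z|>\epsilon$. By case (a), eq. (20) holds for $\varphi_\epsilon\Phi$. It remains to show that $\langle\Xi,[T,\varphi_\epsilon]\Phi\rangle\to0$.

Write $\Phi=c_1z+c_2\bar z+O(|z|^2)$. Each $\Theta$ or $\bar\Theta$ acting on $\varphi_\epsilon$ produces a factor $1/\ln\epsilon$, and

$$
\Theta(\Theta-1)\bar\Theta(\bar\Theta-1)\,(z\varphi_\epsilon)=z\,(\Theta+1)\Theta\,\bar\Theta(\bar\Theta-1)\varphi_\epsilon=O\big(|z|/\ln^2\epsilon\big).
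$$

The same estimate holds for $\bar z\varphi_\epsilon$. Hence

$$[T,\varphi_\epsilon]\Phi=O\big(|z|^{-1}\ln^{-2}\epsilon\big)+O(1),$$

with support in $\epsilon^2\le|z|\le\epsilon$. Since $\Xi/W=O(1/|z|)$, the scalar product is $O(1/|\ln\epsilon|)$. This proves (20).

### 4.3 Hamiltonian and integrals of motion

Take $\Phi,\Psi\in\mathcal D_N$. By (10), the function $Q^\dagger\Phi$ is of type (a), because $Q^\dagger\Phi/W$ is a sum of integrals of the smooth density $\Phi/W$.

The function $Q\Phi$ is of type (b). Indeed, on the support of the term of (9) without $z_j$, the only neighbours that can coincide are $z_j,z_{j-1}$ or $z_j,z_{j+1}$. These two possibilities exclude each other, since $z_{j-1}\neq z_{j+1}$ there.

For any $\Xi\in\mathcal E_{N-1}$, eqs. (18) and (20) now give

$$
\langle Q^\dagger T\Phi,\Xi\rangle=\langle\Phi,TQ\Xi\rangle=v^2\langle Q^\dagger\Phi,T\Xi\rangle=v^2\langle TQ^\dagger\Phi,\Xi\rangle .
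$$

Thus $Q^\dagger T\Phi=v^2TQ^\dagger\Phi$. Together with (11) and (18) this yields, for $v\neq0$,

$$
\langle T\Phi,H\Psi\rangle=v^{-2}\langle TQ\Phi,Q\Psi\rangle+v^2\langle TQ^\dagger\Phi,Q^\dagger\Psi\rangle .
$$

By (20) we may move $T$ to the second argument in both terms. The result is $\langle H\Phi,T\Psi\rangle$. Both sides are polynomials in $v$, so on $\mathcal D_N$

$$
[H,T(v)]=0,\qquad [H,q_j]=[q_i,q_j]=0 . \tag{22}
$$

Let us check that $q_1,\dots,q_{2N}$ are independent for $\sigma>0$. Denote the symbols of $\partial_1,\dots,\partial_N,\bar\partial_N,\dots,\bar\partial_1$ by $p_1,\dots,p_{2N}$. The symbol of $q_j$ is multilinear of degree $j$ in the $p_i$. By (15) the coefficient of $p_1\cdots p_j$ in it is

$$
c_j=(\mu_jX_R^{-1}X_L\lambda_1)\prod_{r<j}(z_r-z_{r+1}),\qquad j\le N .
$$

For $j>N$ it is, up to sign, the product of $\lambda_{2N+1-j}^\dagger X_L\lambda_1$, $\mu_NX_R^{-1}\mu_N^\dagger$ and differences of neighbouring $z_r$ and $\bar z_r$. None of the $c_j$ vanishes identically when $X_L\neq X_R$.

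In lexicographic order, the highest monomial that can occur in $\partial q_j/\partial p_i$ is $p_1\cdots p_{j-1}$, and it occurs only for $i\ge j$. The highest monomial of $\det(\partial q_j/\partial p_i)$ therefore comes from the diagonal alone and has the coefficient $\prod c_j\ne0$. So there are as many independent integrals of motion as real coordinates.

At $\sigma=0$ only $c_1$ vanishes. One then replaces $q_1$ by a generator of the unbroken $SU(2)$, and the same argument applies.

### 4.4 The massless limit

As the masses tend to zero, $m_LX_L\to\mu(x_L)^\dagger\mu(x_L)$ and $m_RX_R^{-1}\to\lambda(x_R)\lambda(x_R)^\dagger$. The trace (15) factorizes:

$$
m_Lm_R\,T(v)\to\big[\mu(x_L)L_1\cdots L_N\lambda(x_R)\big]\,\big[\lambda(x_R)^\dagger\tilde L_N\cdots\tilde L_1\mu(x_L)^\dagger\big]. \tag{23}
$$

For $x_L=0$ and $x_R\to\infty$ the first factor is proportional to the monodromy matrix element $D(u)=T_{22}(u)$ of [5, 6]. The second is its antiholomorphic partner.

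On functions vanishing near $z_1=x_L$ and $z_N=x_R$, only the two outer trajectories in (3) diverge, as $-\ln m_L^2$ and $-\ln m_R^2$. Since $\sigma\simeq\ln(-t/m_Lm_R)$, the operator $H-2\sigma$ tends to the subtracted massless Hamiltonian of [5, 6]. The holomorphic factorization of the known integrals of motion thus arises because the matrices (14) degenerate to rank one.

## 5 Regge poles

### 5.1 Discreteness of the spectrum

Put $\Psi=\sqrt W\,G$, so that $G$ has the flat $L^2$ norm. Consider a site $r$ with neighbours $a=r-1$ and $b=r+1$, and write $z=z_r$. Its real kernel in (3) becomes

$$
\frac{2c(z,w)}{\pi|z-w|^2},\qquad c=\frac{l_1^2+l_2^2-l_3^2}{2l_1l_2},
$$

where

$$l_1^2=d_{az}d_{bw},\qquad l_2^2=d_{bz}d_{aw},\qquad l_3^2=d_{ab}|z-w|^2 .$$

By Ptolemy's inequality in $\mathbb R^8$, the $l_i$ are the sides of a triangle, so $|c|\le1$. The kernel $\kappa=(1-c)/|z-w|^2$ therefore obeys

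$$
0\le\kappa\le\min\Big(\frac2{|z-w|^2},\ \frac{d_{ab}}{2l_1l_2}\Big). \tag{24}
$$

It defines a bounded operator in $z$, uniformly in the other points. For $N=1$ the second bound is square integrable. For $N\ge2$ one of the neighbours is massless. A Möbius transformation, which acts unitarily on $G$, sends it to infinity and puts the other neighbour above the origin. Then (24) gives $\kappa|z-w|^2\le2$ and $2\kappa|z||w|\le1$, whence

$$\kappa\le\frac{3}{|z|^2+|w|^2}.$$

This kernel is bounded by Schur's test with the weight $1/|z|$.

We may thus set $c=1$, at the cost of a bounded operator. With a cutoff $\epsilon$, the trajectory of a link is $\ln(d_{r,r+1}^2/\epsilon^4)$, where one factor $\epsilon^2$ is replaced by $m^2$ at a massive end. The cutoffs combine with the real terms into $2\sum_r\Lambda_r$, where

$$
\Lambda G=\lim_{\epsilon\to0}\Big[\ln\frac1{\epsilon^2}\,G(z)-\int_{|w-z|>\epsilon}\frac{d^2w}\pi\,\frac{G(w)}{|z-w|^2}\Big]=\big(\ln(-\partial\bar\partial)-2\psi(1)\big)G .
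$$

Introduce

$$
\hat h_r=\Lambda_r+2\ln(1+|z_r|^2),\qquad \chi_{r,r+1}=\frac{|z_r-z_{r+1}|^2}{(1+|z_r|^2)(1+|z_{r+1}|^2)} .
$$

The substitution $G=\Psi/(1+|z|^2)$ identifies $\hat h_r$ with the operator (8) on the round sphere. The functions $\ln[d_{Lz}/(1+|z|^2)]$ and $\ln[d_{Rz}/(1+|z|^2)]$ are bounded; this is where the masses are used. We arrive at

$$
H=2\sum_{r=1}^N\hat h_r+2\sum_{r=1}^{N-1}\ln\chi_{r,r+1}+\text{a bounded operator}. \tag{25}
$$

The attractive logarithms are controlled by Beckner's inequality [21],

$$\Lambda+\ln|z|^2\ge-4\ln2 .$$

(In the Mellin representation the left side equals $2\,\mathrm{Re}\,\psi(\frac{1+|k|}2+i\nu)-2\psi(1)$.) Rotating the sphere so that the neighbouring point is at infinity, we find

$$\hat h_r+\ln\chi_{r,r\pm1}=\Lambda_r+\ln(1+|z_r|^2)\ge-4\ln2 .$$

There are $N$ sites but only $N-1$ inner links. Fix a site $j$ and pair every link with its end farther from $j$. This leaves $\hat h_j$ unused, so $H\ge2\hat h_j-C$ with a constant $C$. Averaging over $j$ gives

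$$
H\ge\frac2N\sum_{j=1}^N2S_1(\ell_j)-C. \tag{26}
$$

The right side has finitely many eigenvalues below any given level. By the min-max principle the same is true of $H$. The Green function $(\omega+aH/2)^{-1}$ is therefore meromorphic in the whole $\omega$-plane, for every $n$.

### 5.2 Composite states of two and three reggeons

For $N=1$ we use the frame $x_L=x_R=0$, $m_L^2=e^\sigma$, $m_R^2=e^{-\sigma}$, and put $y=|z|^2$. Then

$$
T(v)=2v^2\cosh\sigma+2v\sinh\sigma\,(z\partial-\bar z\bar\partial)-(1+2y\cosh\sigma+y^2)\,\partial\bar\partial . \tag{27}
$$

The operator $T(0)$ is the Laplacian of a smooth, rotationally symmetric metric on the sphere. Its eigenfunctions are smooth and complete. They are $\Psi=z^kf(y)$ with $k\ge0$, and their complex conjugates, where $f$ solves the Heun equation

$$
(1+2y\cosh\sigma+y^2)\big(yf''+(k+1)f'\big)+\lambda f=0,\qquad f(0)=1,\quad f=O(y^{-k})\ \ (y\to\infty). \tag{28}
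$$

In the variable $\ln y$ this is a Schrödinger equation with the potential that also appears in the ladder limit of the cusp [22].

For each $k$ the eigenvalues $\lambda$ are simple, because the solution regular at $y=0$ is unique. By (7) and (8), $H$ preserves smooth functions, and it commutes with $T(0)$ and with rotations. Hence these functions diagonalize $H$.

The state with $\lambda=0$ is the gluon. The other states are orthogonal to it, so the last term of (7) vanishes on them and $H=h_L+h_R$. Integrating over the angle of $w$, we have for either end

$$
z^{-k}\,h\Psi=\int_0^\infty dy'\,\frac{y+m^2}{(y'+m^2)\,|y-y'|}\Big[f(y)-\min\big(1,(y'/y)^k\big)f(y')\Big].
$$

As $y\to0$, the region $y'<y$ contributes $\int_0^1d\tau\,(1-\tau^k)/(1-\tau)=S_1(k)$. Adding the region $y'>y$ and summing over the two ends, we obtain the exact energy

$$
E=2S_1(k)+2\int_0^\infty\frac{dy}y\,\frac{1+y\cosh\sigma}{1+2y\cosh\sigma+y^2}\,\big(1-f(y)\big). \tag{29}
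$$

Eqs. (28) and (29) give all two-reggeon trajectories for arbitrary masses and $t\le0$.

Each non-constant solution also gives an exact three-reggeon state with the same trajectory,

$$Q\Psi=\Psi(z_2)-\Psi(z_1).$$

This function belongs to the form domain of $H$. Indeed, (25) bounds $H$ from above by $2\sum\hat h_r+C$. Moreover, $Q\Psi/\sqrt W$ lies in the Sobolev spaces of order less than one, in which functions vanishing near the diagonal are dense. These states are analogous to the Odderon solution of Bartels, Lipatov and Vacca [23].

### 5.3 Small and large momentum transfer

At $\sigma=0$, that is, for equal masses and $t=0$, the solutions are spherical harmonics. They have $\lambda=\ell(\ell+1)$ and

$$
\omega=-2a\,S_1(\ell),\qquad \ell=1,2,\dots,
$$

with multiplicity $2\ell+1$.

Put $\xi=\sinh^2(\sigma/2)=-t/4m^2$. To first order in $\xi$ the solutions of (28) for $\ell=1$ are

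$$
f=f_0\Big[1-\frac{4\xi\,y}{5(1+y)^2}\Big],
$$

where $f_0=1/(1+y)$ for $k=1$ and $f_0=(1-y)/(1+y)$ for $k=0$. Eq. (29) gives $E=4+6\xi/5$ and $E=4+8\xi/5$ respectively. The leading triplet thus splits as

$$
\omega_{k=\pm1}=-2a+\frac{3a\,t}{20m^2}+O(t^2),\qquad \omega_{k=0}=-2a+\frac{a\,t}{5m^2}+O(t^2). \tag{30}
$$

Finally we consider the asymptotics at large $\sigma$ and fixed $k\ge1$, as a check against the massless theory. Put $\eta=ye^\sigma$, $\alpha=k/2+i\nu$ and $\lambda e^{-\sigma}=|\alpha|^2$. For $\eta\ll e^{2\sigma}$, eq. (28) is hypergeometric and

$$f=F(\alpha,\bar\alpha;k+1;-\eta).$$

The exact function $y^{k/2}f$ is even or odd under $y\to1/y$. Imposing this at $\eta=e^\sigma$ gives, up to exponentially small terms,

$$
\nu\sigma+\arg\frac{\Gamma(2i\nu)}{\Gamma(\alpha)\Gamma(1+\alpha)}\in\frac\pi2\,\mathbb Z . \tag{31}
$$

In the same limit (29) becomes

$$
E=2\sigma+2S_1(k)+\int_0^\infty\frac{d\eta}\eta\Big[\Big(\frac1{1+\eta}-f\Big)+\Big(\frac1{1+\eta}-\frac f{1+\eta}\Big)\Big]+o(1).
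$$

Euler's transformation gives $f/(1+\eta)=F(1+\alpha,1+\bar\alpha;k+1;-\eta)$. The Mellin transform of the hypergeometric function gives

$$
\int_0^\infty\frac{d\eta}\eta\Big[\frac1{1+\eta}-F(\beta,\beta';\gamma;-\eta)\Big]=\psi(\beta)+\psi(\beta')-\psi(\gamma)-\psi(1).
$$

Therefore

$$
E=2\sigma+2\,\mathrm{Re}\big[\psi(\alpha)+\psi(1+\alpha)\big]-4\psi(1)+o(1)=2\sigma+2E_{\nu,k}+o(1), \tag{32}
$$

which is precisely (2). By (31) the spacing of the poles in $\nu$ is $\pi/2\sigma$ at leading order. As the masses vanish, the poles condense into the Mandelstam cut of [4].

## 6 Conclusion

We have shown that the integrability of the adjoint BKP Hamiltonian in LLA extends from the massless theory to the Coulomb branch, for any number of reggeons. The masses join the holomorphic and antiholomorphic open chains into one closed chain, twisted by the hyperbolic distance between the end points. The spectrum becomes discrete, and supersymmetry keeps all composite trajectories at $j\le1-a$. The two-reggeon problem is solved by (28) and (29).

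Some questions remain open. For $n\ge3$ we proved (22) on a dense domain. We have not proved that the spectral projections commute, nor derived quantization conditions for the $q_j$; a Baxter operator for (15) would be the natural tool. We also have not computed the couplings of the poles to external particles, which are needed to assemble amplitudes in the Mandelstam regions.
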